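# A short proof that properly edge-colored graphs of order 6δ have rainbow matchings of size δ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diemunsch, Ferrara, Moffatt, Pfender and Wenger proved that a properly edge-colored graph with minimum degree δ and more than 13δ/2 − 23/2 + 41/(8δ) vertices has a rainbow matching of size δ. We give a short, self-contained proof of a slightly stronger statement. It uses no exchanges of edges, no augmenting chains and no extremal configuration. The main step is a single estimate for the sum of the degrees truncated at δ.

## 1. Introduction

All graphs are finite and simple. An edge-coloring is *proper* if every color class is a matching. A matching is *rainbow* if its edges have distinct colors.

Wang [9] asked whether every properly edge-colored graph with minimum degree δ, and with enough vertices in terms of δ, has a rainbow matching of size δ. The following theorem answered this question.

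**Theorem A** (Diemunsch, Ferrara, Moffatt, Pfender and Wenger [1]). *Every properly edge-colored graph with minimum degree $\delta\ge1$ and more than $\frac{13}{2}\delta-\frac{23}{2}+\frac{41}{8\delta}$ vertices has a rainbow matching of size $\delta$.*

**Previous results.** The required number of vertices was later lowered to:

- $(9\delta-5)/2$, by Lo [6];
- $98\delta/23$, by Diemunsch, Ferrara, Lo, Moffatt, Pfender and Wenger [2];
- $4\delta-3$, by Gyárfás and Sárközy [3], and independently $4\delta-4$ for $\delta\ge4$, by Lo and Tan [8];
- $7\delta/2+2$, by Lo [7], which is the best bound we know for large $\delta$.

The results of [7, 8] hold for arbitrary edge-colorings, with degree replaced by color degree. The simplest earlier proofs of Theorem A that we know are those of [3] and [8].

**What is new.** We give a simpler proof of Theorem A, in the following form.

**Theorem 1.** *Let $k\ge1$ be an integer and let $f(k)=6k-10+4/k$. Every properly edge-colored graph $G$ with minimum degree at least $k$ and with $n>f(k)$ vertices has a rainbow matching of size $k$.*

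This implies Theorem A for every $\delta\ge1$, because
$$
\Big(\frac{13}{2}\delta-\frac{23}{2}+\frac{41}{8\delta}\Big)-f(\delta)=\frac{(2\delta-3)^2}{8\delta}>0 .
$$

Theorem 1 does not improve the bounds of [3, 7, 8]; the contribution is its proof. The three deletion steps used below are known. They come from [1], and were run with decreasing thresholds, as here, by Kostochka, Pfender and Yancey [4] and by Kritschgau [5]. The new ingredient is the Claim in Section 2. It measures progress by the truncated degree sum $\sum_v\min\{d(v),k\}$, and selects an edge with as many ends of degree at most $k$ as possible. The proof relies on no earlier result.

## 2. Proof of Theorem 1

For $j\ge1$, a *$j$-step* in a properly edge-colored graph is one of the following operations:

- **(a)** delete a vertex of degree more than $3j$;
- **(b)** delete a color class with more than $2j$ edges;
- **(c)** choose an edge $xy$, delete its color class, and then delete $x$ and $y$.

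Deleting a color class removes only edges. These steps have the following property.

> $(*)$ A rainbow matching $M$ of size $j$ in the graph after a $j$-step extends to a rainbow matching of size $j+1$ in the graph before the step.

Indeed, in (a), at most $2j$ of the deleted edges meet $M$ and at most $j$ have a color used on $M$, so one of them can be added. In (b), at most $2j$ of the deleted edges meet $M$, so one of them can be added. In (c), add $xy$.

We use induction on $k$. For $k=1$, any edge will do. Let $k\ge2$ and put $m=k-1$. An $m$-step of type (a) or (b) in $G$ would leave a graph with minimum degree at least $m$ and more than $f(k)-1\ge f(m)$ vertices, so induction and $(*)$ would finish the proof. We may therefore assume that

$$
\text{in } G,\ \text{every degree is at most } 3m \text{ and every color class has at most } 2m \text{ edges.}\tag{1}
$$

For a subgraph $H$ of $G$, put
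$$
\Phi(H)=\sum_{v\in V(H)}\min\{d_H(v),k\},
$$
and call a vertex $v$ of $H$ *low* if $d_H(v)\le k$. The *cost* of a deletion is the decrease in $\Phi$. Deleting a vertex of degree $d$ costs at most $\min\{d,k\}+d$. Deleting a color class costs exactly the number of low vertices that it covers.

**Claim.** *If $1\le j\le m$ and $H\subseteq G$ has an edge, then some $j$-step in $H$ costs at most $4m+4j$.*

*Proof.* By (1), a step of type (a) costs at most $k+3m=4m+1$, and a step of type (b) costs at most $4m$. So suppose that neither is available. Then $H$ has degrees at most $3j$ and color classes of size at most $2j$.

Apply (c) to an edge $xy$ whose number $t\in\{0,1,2\}$ of low ends is as large as possible. Every edge has at most $t$ low ends, so deleting the color class costs at most $2jt$. This deletion also lowers the degrees of $x$ and $y$ by one. Hence deleting an end that was low in $H$ now costs at most $2(k-1)=2m$. Deleting an end that was not low costs at most $k+(3j-1)=m+3j\le 2m+2j$. The total cost is at most
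$$
2jt+2mt+(2-t)(2m+2j)=4m+4j. \qquad\square
$$

Since $G$ has minimum degree at least $k$,
$$
\Phi(G)=kn>kf(k)=6m^2+2m=\sum_{j=1}^{m}(4m+4j).
$$
So we can apply the Claim successively with $j=m,m-1,\dots,1$: the value of $\Phi$ stays positive, and thus an edge remains after every step. An edge of the final graph is a rainbow matching of size $1$. Applying $(*)$ with $j=1,2,\dots,m$ extends it to a rainbow matching of size $m+1=k$ in $G$. $\blacksquare$

## 3. Remarks

**Comparison with earlier proofs.** The proof in [1] also begins with the reduction (1). It then preprocesses the graph and follows the smallest color classes back from the last time an unused color disappears. It strengthens its edge count with a system of distinct representatives, applies a majorization argument, and optimizes over two parameters. The Claim and one arithmetic series replace all of this.

The proofs in [3, 6, 7, 8] reach better constants by rearranging a rainbow matching of size $\delta-1$. Gyárfás and Sárközy [3] choose an extremal configuration of three matchings and a family of chains. They then treat four cases, using exchange sequences of unbounded length. Lo and Tan [8] choose an extremal pair of matchings and carry a five-part invariant through an inner induction. In the proof above, an edge placed in the matching is never removed, and the only quantity tracked is the number $\Phi$.

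Kritschgau [5, Theorem 3.1] analyzes steps (a)–(c) using the ordinary degree sum and an arbitrary edge in (c). That argument assumes average degree at least $2k$ and $n\ge8k$, so it does not give Theorem A. Truncation helps because it creates a trade-off. A color class can be expensive only if some edge has low ends, and low ends are cheap to delete. Maximizing $t$ balances the two costs, and $t$ cancels from the estimate.

**The triangle-free theorem.** Theorem 2 of [1] states that more than $\frac{49}{8}\delta-\frac{21}{2}+\frac{9}{2\delta}$ vertices suffice when $G$ is triangle-free. This quantity exceeds $f(\delta)$ by $(\delta-2)^2/(8\delta)\ge0$. So Theorem 1 gives that result too, without the triangle-free hypothesis.

**The algorithm.** The proof is constructive. With the induction unrolled, it performs $k-1$ deletion steps followed by $k-1$ extensions. If the colors are labeled by integers from $1$ to $|E(G)|$, each of these takes $O(n^2)$ time. This recovers the $O(\delta n^2)$ running time of [1] under the weaker hypothesis $n>f(\delta)$.
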